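\documentclass[a4paper, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tn}{\tau_n}
\newcommand{\tno}{\tau_n^-}
\newcommand{\om}{\Omega}
\newcommand{\Corth}{\mathcal{C}^{\perp_n}}
\newcommand{\orthC}{{}^{\perp_n}\mathcal{C}}
\newcommand{\ch}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\mla}{\operatorname{mod}\Lambda}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\soc}{soc}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
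\newtheorem{remark}{Remark}

\begin{document}

\title[$n$-cluster tilting subcategories from orbits of injectives]{$n$-cluster tilting subcategories from orbits of injective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
We show that a representation-directed algebra has an $n$-cluster tilting subcategory exactly when every indecomposable projective module is a summand of an iterated $n$-Auslander-Reiten translate of an injective module. This strengthens a criterion of Vaso, and it is a special case of a criterion for arbitrary finite-dimensional algebras. We prove that Vaso's criterion holds for all algebras on which $\tau_n$ is nilpotent if and only if $n\leq 3$. Finally, we classify the $n$-cluster tilting subcategories of all Nakayama algebras, acyclic or cyclic and with arbitrary relations.
\end{abstract}

\section{Introduction}

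Iyama's higher-dimensional Auslander-Reiten theory \cite{I1} takes place inside an \textit{$n$-cluster tilting subcategory} $\cC$ of the module category of a finite-dimensional algebra $\La$. Such a subcategory contains the projective and the injective modules and is closed under the \textit{$n$-Auslander-Reiten translations} $\tn$ and $\tno$. One would therefore like to detect it by computing $\tn$-orbits, without having to control extensions with every module. Throughout, $n\geq 2$.

Write $\cC_P$ and $\cC_I$ for the isomorphism classes of indecomposable modules in $\cC$ that are not projective and not injective, respectively. Vaso \cite[Theorem 1]{V} proved that over a representation-directed algebra, $\cC$ is $n$-cluster tilting precisely when it satisfies the following four conditions.
\begin{itemize}
\item[(V1)] $\La\in\cC$.
\item[(V2)] $\tn\colon\cC_P\to\cC_I$ is a bijection with inverse $\tno$.
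\item[(V3)] The syzygies $\om M,\dots,\om^{n-1}M$ of each $M\in\cC_P$ are indecomposable.
\item[(V4)] The cosyzygies $\om^{-1}L,\dots,\om^{-(n-1)}L$ of each $L\in\cC_I$ are indecomposable.
\end{itemize}
Our first result removes (V3) and (V4), keeps only a weak form of the surjectivity in (V2), and relaxes the hypothesis on $\La$. An indecomposable module is \textit{directing} if it lies on no cycle in $\mla$.

\begin{mainthm}\label{directed}
Assume that every indecomposable projective $\La$-module is directing, as is the case when $\La$ is representation-directed. A subcategory $\cC$ of $\mla$ is $n$-cluster tilting if and only if
\begin{itemize}
\item[(1)] $\La\in\cC$,
\item[(2)] every $L\in\cC_I$ is a direct summand of $\tn M$ for some $M\in\cC$.
\end{itemize}
In particular, if $\La$ has $m$ simple modules, then it admits an $n$-cluster tilting subcategory if and only if
\[\La\in\add\Big(\bigoplus_{r=0}^{m}\tn^r(D\La)\Big),\]
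and the right-hand side is then the only one.
\end{mainthm}

We deduce this from a criterion with no hypothesis on the algebra. Call an indecomposable module $X$ \textit{$\tn$-stable} if $\tn^rX\neq0$ for all $r\geq 0$.

\begin{mainthm}\label{general}
Let $\La$ be any finite-dimensional algebra and let $\cC$ be a subcategory of $\mla$ with finitely many indecomposable modules. Then $\cC$ is $n$-cluster tilting if and only if it satisfies \textup{(1)}, \textup{(2)} and
\begin{itemize}
\item[(3)] $\Ext^i_\La(\cC,P)=0$ for $1<i<n$ and every indecomposable projective module $P$ that is not directing,
\item[(4)] a $\tn$-stable module $X$ lies in $\cC$ if and only if $\Ext^i_\La(X,\cC)=0$ for $0<i<n$.
\end{itemize}
\end{mainthm}

Condition (4) is just the definition, restricted to the modules whose orbits never end. Something of this kind is needed: over any self-injective algebra, $\add\La$ satisfies (1)--(3) and (V1)--(V4). One might hope that $\tn$-stable modules are the only obstruction to extending Theorem \ref{directed} or Vaso's theorem. We determine for which $n$ this is true.

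\begin{mainthm}\label{sharp}
Consider algebras without $\tn$-stable modules, and subcategories $\cC$ with finitely many indecomposable modules.
\begin{itemize}
\item[(a)] For $n=2$, conditions \textup{(1)} and \textup{(2)} imply that $\cC$ is $n$-cluster tilting. For every $n\geq3$ they do not.
\item[(b)] For $n\leq 3$, conditions \textup{(V1)--(V4)} imply that $\cC$ is $n$-cluster tilting. For every $n\geq4$ they do not.
\end{itemize}
In both cases there are representation-finite counterexamples.
\end{mainthm}

\begin{remark}
For $n=2$, Iyama \cite[Proposition 1.7]{I2} showed that the modules $\tau_2^r(D\La)$ have no extensions with each other. He deduced that an algebra of global dimension at most $2$ has a $2$-cluster tilting module exactly when $\La$ lies in their additive closure. The positive half of Theorem \ref{sharp}(a) is a mild extension of this; the difficulty in Theorems \ref{directed} and \ref{general} lies in $n\geq3$. The idea of propagating a nonzero extension along $\tn$-orbits comes from the proof of \cite[Theorem 1]{V}. What is new is Lemma \ref{key}, which lets us do so with no assumption on syzygies. Once the extensions are known to vanish, we argue as in the theory of precluster tilting subcategories of Iyama and Solberg \cite{IS}.
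\end{remark}

Next we turn to Nakayama algebras. Those admitting an $n$-cluster tilting subcategory are known when the relations are homogeneous, by \cite[Theorem 2]{V} in the acyclic case and by Darp\"o and Iyama \cite{DI} in the cyclic case. For arbitrary relations, Herschend, Kvamme and Vaso \cite{HKV} classified the more special $n\mathbb{Z}$-cluster tilting subcategories. We treat the general case. As in \cite{DI}, we use dissections of polygons (see also \cite[Section 4]{I1} and \cite{BM}), but here the polygon grows and shrinks as one moves along the quiver.

For $l\geq1$ put $w_l=(n-1)l+2$. Let $\cA_l$ be the set of \textit{$(n+1)$-angulations} of the convex polygon with vertices $1,\dots,w_l$, that is, the sets of diagonals that dissect it into $(n+1)$-gons. For $T\in\cA_l$ and $T'\in\cA_{l'}$ we draw an arrow $T\to T'$ in the following two cases.
\begin{itemize}
\item[(R)] $l'\geq l$, and $T'$ arises from $T$ in three steps: rotate by $v\mapsto v+n-1 \pmod{w_l}$, increase all labels by $(n-1)(l'-l)$, and adjoin the diagonals $[(n-1)i+1,w_{l'}]$ for $1\leq i\leq l'-l$.
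\item[(C)] $l'=l-1$, the diagonal $[1,w_{l'}]$ belongs to $T$, and $T'=T\setminus\{[1,w_{l'}]\}$.
\end{itemize}

\begin{mainthm}\label{nakayama}
Let $\La$ be a Nakayama algebra with vertices $1,\dots,m$ and arrows $x\to x-1$, including an arrow $1\to m$ in the cyclic case. Let $c_x$ be the length of the indecomposable projective module at $x$. The $n$-cluster tilting subcategories of $\mla$ are in bijection with the closed walks
\[T_m\to T_{m-1}\to\cdots\to T_1\to T_m,\qquad T_x\in\cA_{c_x}.\]
The indecomposable module with top at $x$ and length $j<c_x$ belongs to the subcategory if and only if $[w_{c_x}-(n-1)j-1,\,w_{c_x}]\in T_x$.
\end{mainthm}

Thus, for each $n$, the closed walks in one explicit graph list all Nakayama algebras together with all their $n$-cluster tilting subcategories. For a given algebra the walk is determined by any one of its terms. For an acyclic algebra there is only one walk to try, since $c_1=1$ and $\cA_1=\{\varnothing\}$.

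\section{Preliminaries}

Let $K$ be a field, $\La$ a finite-dimensional $K$-algebra with $m$ simple modules, and $D=\Hom_K(-,K)$. Modules are finitely generated right modules, and we omit $\La$ from $\Hom$ and $\Ext$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. We refer to \cite{ASS} for the Auslander-Reiten translations $\tau,\tau^-$ and the Nakayama functors $\nu,\nu^-$.

Syzygies and cosyzygies are taken in minimal resolutions, and $\tn=\tau\om^{n-1}$, $\tno=\tau^-\om^{-(n-1)}$. If $P_\bullet$ is the minimal projective resolution of $M$ and $I^\bullet$ is the minimal injective resolution of $L$, then
\[\tn M=\ker(\nu P_n\to\nu P_{n-1}),\qquad \tno L=\operatorname{coker}(\nu^-I^{n-1}\to\nu^-I^n).\]

\begin{definition}
For a subcategory $\cC$ put
\begin{align*}
\Corth&=\{X\mid\Ext^i(\cC,X)=0\text{ for }0<i<n\},\\
\orthC&=\{X\mid\Ext^i(X,\cC)=0\text{ for }0<i<n\}.
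\end{align*}
Then $\cC$ is \textit{$n$-rigid} if $\cC\subseteq\Corth$. It is \textit{$n$-cluster tilting} if it is functorially finite and $\cC=\Corth=\orthC$.
\end{definition}

A subcategory with finitely many indecomposable modules is always functorially finite. We use the following results of Iyama.

\begin{proposition}\label{iyama}\leavevmode
\begin{itemize}
\item[(a)] \textup{(\cite[Theorems 1.4.1 and 1.5]{I1})} Let $X$ be indecomposable and nonprojective, with $\Ext^i(X,\La)=0$ for $0<i<n$. Then $\tn X$ is indecomposable and noninjective, $\tno\tn X\cong X$, and
\[\Ext^i(Z,\tn X)\cong D\Ext^{n-i}(X,Z)\]
for all modules $Z$ and $0<i<n$.
\item[(b)] \textup{(\cite[Theorem 2.3]{I1})} Every $n$-cluster tilting subcategory satisfies \textup{(V2)}.
\item[(c)] \textup{(\cite[Proposition 2.2.2]{I1})} A functorially finite subcategory $\cC$ with $\La\in\cC$ and $\cC=\Corth$ is $n$-cluster tilting.
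\end{itemize}
\end{proposition}

For indecomposable modules, write $X<Y$ if there is a nonempty sequence of nonzero nonisomorphisms between indecomposable modules leading from $X$ to $Y$. Write $X\leq Y$ if $X<Y$ or $X\cong Y$. So $X$ is directing if and only if $X<X$ fails, and $\La$ is representation-directed if all its indecomposable modules are directing. Note that $\Hom(X,Y)\neq0$ implies $X\leq Y$, and that almost split sequences give $\tau X<X$ for nonprojective $X$.

\begin{lemma}\label{paths}
Let $L$ and $M$ be indecomposable.
\begin{itemize}
\item[(a)] If $L$ is a direct summand of $\tn M$, then $L<P\leq M$ for some indecomposable projective module $P$.
\item[(b)] Let $I^\bullet$ be the minimal injective resolution of $L$. If $k\geq2$ and $P$ is an indecomposable summand of $\nu^-I^k$, then $L<P$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $L=\tau X$ for an indecomposable nonprojective summand $X$ of $\om^{n-1}M$. Let $P_\bullet$ be the minimal projective resolution of $M$. Since $X\subseteq P_{n-2}$, we get $L<X\leq P$ for an indecomposable summand $P$ of $P_{n-2}$. By minimality, no differential vanishes on a nonzero summand, and neither does $P_0\to M$. Hence $P\leq M$.

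(b) By minimality, every indecomposable summand of $I^j$ with $j\geq1$ receives a nonzero component of the differential. The same then holds in $\nu^-I^\bullet$. The map $\nu^-I^1\to\nu^-I^2$ factors through $\tau^-L$, so $L<\tau^-L\leq P$.
\end{proof}

\section{$n$-cluster tilting subcategories of finite-dimensional algebras}

\subsection{Preparation}

Let $M$ be a module with minimal projective resolution $P_\bullet$. Put $J^k=\nu P_{n-k}$ for $0\leq k\leq n$. This gives a complex $(J^\bullet,d)$ of injective modules with $\ker(J^0\to J^1)=\tn M$. Since $\Hom(Z,\nu P)\cong D\Hom(P,Z)$ for projective $P$, we have
\begin{equation}\label{cohomology}
H^i\Hom(Z,J^\bullet)\cong D\Ext^{n-i}(M,Z)\qquad(0<i<n).
\end{equation}
The duality in Proposition \ref{iyama}(a) holds because in that situation $J^\bullet$ is the beginning of an injective resolution. The next lemma shows that one half of the duality survives under a much weaker assumption. That assumption involves only the projective modules of Lemma \ref{paths}(b).

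\begin{lemma}\label{key}
Let $L$ be a direct summand of $\tn M$, let $(I^\bullet,\partial)$ be its minimal injective resolution, and let $0<i<n$. If $\Ext^i(Z,L)\neq0$ for a module $Z$, then
\[\Ext^{n-i}(M,Z)\neq0\quad\text{or}\quad\Ext^{n-k+1}(M,\nu^-I^k)\neq0\text{ for some }2\leq k\leq i.\]
\end{lemma}

\begin{proof}
Assume that all these groups vanish. We show that $\Ext^i(Z,L)=0$.

Since $I^\bullet$ is a resolution and each $J^k$ is injective, the inclusion $L\to\tn M$ extends to a chain map $\varphi\colon I^\bullet\to J^\bullet$ in degrees $0,\dots,n$.

We extend a retraction $\tn M\to L$ to a chain map $\psi\colon J^\bullet\to I^\bullet$ in degrees $0,\dots,i$. The maps $\psi^0$ and $\psi^1$ exist because $0\to\tn M\to J^0\to J^1$ is exact. Let $2\leq k\leq i$ and suppose that $\psi^0,\dots,\psi^{k-1}$ are given. The map $u=\partial\psi^{k-1}\colon J^{k-1}\to I^k$ satisfies $ud=\partial\partial\psi^{k-2}=0$. Hence $\nu^-u$ is a cocycle of degree $n-k+1$ in $\Hom(P_\bullet,\nu^-I^k)$. By assumption it is a coboundary, which means that $u=\psi^kd$ for some $\psi^k\colon J^k\to I^k$.

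Now $\theta=\psi\varphi$ extends the identity of $L$. As $I^\bullet$ is minimal, $\theta^0,\dots,\theta^i$ are isomorphisms. Let $z\colon Z\to I^i$ satisfy $\partial z=0$. Then $\varphi^iz$ is a cocycle in $\Hom(Z,J^\bullet)$, so by \eqref{cohomology} we have $\varphi^iz=dy$ for some $y\colon Z\to J^{i-1}$. Therefore
\[z=(\theta^i)^{-1}\psi^idy=(\theta^i)^{-1}\partial\psi^{i-1}y=\partial(\theta^{i-1})^{-1}\psi^{i-1}y,\]
and $z$ is a coboundary.
\end{proof}

\begin{proposition}\label{rigid}
Let $\cC$ have finitely many indecomposable modules and satisfy \textup{(2)}, \textup{(3)} and \textup{(4)}, and let $\La\in\cC$. Then $\cC$ is $n$-rigid.
\end{proposition}

\begin{proof}
Call a pair $(Z,L)$ of indecomposable modules in $\cC$ \textit{linked} if $\Ext^i(Z,L)\neq0$ for some $0<i<n$. In that case $L$ is not injective, so by (2) it is a summand of $\tn M$ for an indecomposable $M\in\cC$. By Lemmas \ref{key} and \ref{paths}(b), either $(M,Z)$ is linked, or there is an indecomposable projective module $P$ with $L<P$ and $\Ext^j(M,P)\neq0$ for some $1<j<n$. In the second case $(M,P)$ is linked, and $P$ is directing by (3).

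Suppose that a linked pair exists. Repeating this construction gives linked pairs $(Z_t,L_t)$ for all $t\geq0$, where $L_t$ is a summand of $\tn Z_{t+1}$. For each $t\geq2$ one of the following holds.
\begin{itemize}
\item[(A)] $L_t=Z_{t-1}$. Then $L_{t-2}$ is a summand of $\tn L_t$, so $L_{t-2}<L_t$ by Lemma \ref{paths}(a).
\item[(B)] $L_t$ is a directing projective module and $L_{t-1}<L_t$.
\end{itemize}
Starting from a large index $t$, pass to $t-2$ in case (A) and to $t-1$ in case (B), and continue. This produces arbitrarily long chains
\[L_{t_0}<L_{t_1}<\cdots<L_{t_s}\]
in which each step is of type (A) or (B).

We now bound the length of such a chain. The steps of type (B) end at directing projective modules. These are pairwise nonisomorphic, so there are at most $m$ such steps. Each $Z_t$ lies in $\cC$ but not in $\orthC$, so by (4) it is not $\tn$-stable. As $\cC$ has finitely many indecomposable modules, there is an $R$ with $\tn^RZ_t=0$ for all $t$. A run of $r$ consecutive steps of type (A) starts at a summand of $\tn^rZ_t$ for some $t$, so $r<R$. Hence $s\leq m+(m+1)R$, a contradiction.
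\end{proof}

\subsection{Proof of Theorems 1 and 2}

\begin{proof}[Proof of Theorem \ref{general}]
If $\cC$ is $n$-cluster tilting, then (1), (3) and (4) hold by definition, and (2) holds by Proposition \ref{iyama}(b).

Conversely, assume (1)--(4). By Proposition \ref{rigid}, $\cC$ is $n$-rigid. In particular, Proposition \ref{iyama}(a) applies to every $M\in\cC_P$. Together with (2), it shows that each $L\in\cC_I$ has the form $\tn M$ with $M\cong\tno L$ in $\cC_P$. So $\tno\colon\cC_I\to\cC_P$ is injective. But $\cC$ contains all $m$ indecomposable projective modules and at most $m$ indecomposable injective modules, whence $|\cC_P|\leq|\cC_I|$. Thus (V2) holds. The duality in Proposition \ref{iyama}(a) now gives
\[\Corth=\orthC.\]

It remains to show that every indecomposable $X\in\orthC$ lies in $\cC$. If $X$ is $\tn$-stable, this is (4). Otherwise we use induction on the least $r$ with $\tn^rX=0$. By (1) we may assume that $X$ is not projective. Proposition \ref{iyama}(a) applies to $X$. It shows that $\tn X$ is indecomposable and noninjective, and that
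\[\Ext^i(\cC,\tn X)\cong D\Ext^{n-i}(X,\cC)=0\qquad(0<i<n).\]
So $\tn X\in\Corth=\orthC$, and $\tn X\in\cC_I$ by induction. Hence $X\cong\tno\tn X\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{directed}]
We first show that $\tn^{m+1}X=0$ for every module $X$. Otherwise there are indecomposable modules $X_0,\dots,X_{m+1}$ such that each $X_s$ is a summand of $\tn X_{s+1}$. Lemma \ref{paths}(a) then gives indecomposable projective modules $Q_0<Q_1<\dots<Q_m$. Two of them are isomorphic, which is impossible since they are directing.

Conditions (1) and (2) are necessary by Proposition \ref{iyama}(b). Assume that they hold, and put $\mathcal{M}=\add\bigoplus_{r=0}^m\tn^r(D\La)$. Applying (2) repeatedly and using $\tn^{m+1}=0$, we obtain $\cC\subseteq\mathcal{M}$. So $\cC$ has finitely many indecomposable modules. Conditions (3) and (4) are vacuous, and $\cC$ is $n$-cluster tilting by Theorem \ref{general}. It then contains $D\La$ and is closed under $\tn$, so $\cC=\mathcal{M}$.

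Finally, $\mathcal{M}$ satisfies (2) by construction. It is therefore $n$-cluster tilting if and only if it contains $\La$.
\end{proof}

\subsection{Proof of Theorem 3}

We need one more lemma and two examples.

\begin{lemma}\label{three}
Let $M$ be indecomposable and nonprojective, and let $L=\tau_3M$. If $\tau_3^-L\cong M$ and both $\om^2M$ and $\om^{-2}L$ are indecomposable, then $\Ext^1(M,\La)=\Ext^2(M,\La)=0$.
\end{lemma}

\begin{proof}
Take $J^\bullet$ as above with $n=3$, and let $I^\bullet$ be the minimal injective resolution of $L$ in degrees $0,\dots,3$. A chain map $\chi\colon I^\bullet\to J^\bullet$ restricts to an endomorphism $\chi_L$ of $L$, and $\nu^-\chi$ induces a map $\chi_M\colon\tau_3^-L\to M$ on cokernels.

If $\chi_L=0$, then $\chi_M$ factors through a projective module. Indeed, $\chi$ is then homotopic to a chain map concentrated in degree $3$. A homotopy does not change $\chi_M$, and for a chain map concentrated in degree $3$ the induced map factors through $P_0$.

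Choose $\varphi$ with $\varphi_L=\mathrm{id}_L$. We claim that $\varphi_M$ is an isomorphism. Lifting an isomorphism $\tau_3^-L\to M$ to the resolution $P_\bullet$ gives a chain map $\chi$ with $\chi_M$ invertible. Extend $\chi_L$ to a chain endomorphism $\alpha$ of $I^\bullet$, and let $\alpha'$ be the induced endomorphism of $\tau_3^-L$. Then $(\chi-\varphi\alpha)_L=0$, so $\chi_M-\varphi_M\alpha'$ factors through a projective module. As $M$ is indecomposable and nonprojective, $\varphi_M\alpha'$ is invertible. So $\varphi_M$ is surjective, and the claim follows by comparing dimensions.

The module $\om^2M$ is indecomposable and nonprojective, so $J^0\to J^1$ is a minimal injective copresentation of $L$. Hence $\varphi^0$ and $\varphi^1$ are isomorphisms. Dually, $\nu^-I^2\to\nu^-I^3$ is a minimal projective presentation of $\tau_3^-L$. By the claim, $\varphi^2$ and $\varphi^3$ are isomorphisms too. Thus $J^\bullet$ is exact in degrees $1$ and $2$, and we conclude by \eqref{cohomology} with $Z=\La$.
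\end{proof}

\begin{example}\label{ex1}
Let $n\geq3$, and let $\La$ be the radical square zero algebra with quiver $1\rightleftarrows0\rightleftarrows2$. It is representation-finite, since its separated quiver has type $A_3\sqcup A_3$. Denote the simple, projective and injective modules at $x$ by $S(x)$, $P(x)$ and $I(x)$. For $\{x,y\}=\{1,2\}$ we have
\begin{align*}
\om I(0)&=S(0),&\om S(0)&=S(1)\oplus S(2),&\tau S(0)&=P(0),\\
\om I(x)&=S(y),&\om S(x)&=S(0),&\tau S(x)&=P(y).
\end{align*}
Every syzygy is semisimple. So $\tn$ of any module is projective, and $\tn^2=0$. Every simple module is a summand of $\om^{n-1}(D\La)$, so $\La\in\add\tn(D\La)$. Therefore $\cC=\add(\La\oplus D\La)$ satisfies (1) and (2). It is not $n$-rigid, because
\[\Ext^2(I(0),P(0))\cong\Ext^1(S(0),\tau S(0))\neq0.\]
\end{example}

\begin{example}\label{ex2}
Let $n\geq4$, and let $\La$ be the cyclic Nakayama algebra with $m=n+2$ and $(c_1,\dots,c_m)=(3,3,2,\dots,2)$, in the notation of Theorem \ref{nakayama}. Its indecomposable nonprojective modules are the simple modules $S_1,\dots,S_{n+2}$ and
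\[B=P(1)/\soc P(1),\qquad I=P(2)/\soc P(2).\]
Among them only $I$ is injective. The only indecomposable projective module that is not injective is $P=P(n+2)$. The syzygy acts as the $(n+1)$-cycle
\[S_{n+1}\mapsto S_n\mapsto\dots\mapsto S_2\mapsto B\mapsto S_{n+1},\]
and on these modules the cosyzygy acts as its inverse. Moreover,
\begin{gather*}
\om I=S_{n+2},\quad\om S_{n+2}=S_{n+1},\quad\om S_1=P,\quad\om^-P=S_1,\quad\om^-S_1=S_2,\\
\tau S_x=S_{x-1},\qquad\tau B=P,\qquad\tau I=B.
\end{gather*}
On the cycle we have $\om^{n-1}=\om^{-2}$. It follows that $\tn$ acts by
\[I\mapsto S_3\mapsto S_4\mapsto\dots\mapsto S_n\mapsto P,\]
and that $\tno$ reverses each of these arrows. On the remaining modules, $\tn$ acts by $B\mapsto S_2$, $S_{n+2}\mapsto S_2\mapsto S_3$ and $S_{n+1}\mapsto S_1\mapsto0$. So there are no $\tn$-stable modules.

The subcategory $\cC=\add(\La\oplus I\oplus S_3\oplus\dots\oplus S_n)$ satisfies (V1) and (V2). It satisfies (V3) and (V4) because the modules in question are nonzero and uniserial. But $\Ext^1(S_4,S_3)\neq0$, so $\cC$ is not $n$-rigid.
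\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
Condition (4) of Theorem \ref{general} is vacuous, and (V1) and (V2) imply (1) and (2). For $n=2$, condition (3) is vacuous as well. For $n=3$ it follows from (V2)--(V4) by Lemma \ref{three}. This proves the positive statements. Examples \ref{ex1} and \ref{ex2} prove the negative ones.
\end{proof}

Both counterexamples have oriented cycles in their quivers. We do not know whether Theorem \ref{directed}, without the bound $r\leq m$ and for $\cC$ with finitely many indecomposable modules, can be extended to a characterization of $\add\bigoplus_{r\geq0}\tn^r(D\La)$ over all algebras with acyclic quiver.

\section{$n$-cluster tilting subcategories of Nakayama algebras}

\subsection{Computations}

Let $\La$ be as in Theorem \ref{nakayama}. Extend $c_x$ to all $x\in\mathbb{Z}$ with period $m$, and put $f(x)=x-c_x$. The function $f$ is weakly increasing. By \cite[Chapter V]{ASS}, the indecomposable modules are the uniserial modules
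\[M(a,b),\qquad f(b)\leq a<b,\]
with composition factors $S_b,S_{b-1},\dots,S_{a+1}$ from the top down. The pair $(a,b)$ is determined up to \textit{translation}, that is, up to adding a multiple of $(m,m)$. The module $M(a,b)$ is projective if and only if $a=f(b)$, and injective if and only if $a<f(b+1)$. If it is not projective, then
\[\om M(a,b)=M(f(b),a),\qquad\tau M(a,b)=M(a-1,b-1).\]

\begin{lemma}\label{ext}
We have $\Ext^1(M(a,b),Y)\neq0$ for an indecomposable module $Y$ if and only if $Y\cong M(c,d)$ for some pair with $f(b)\leq c<a\leq d<b$.
\end{lemma}

\begin{proof}
Both conditions fail if $M(a,b)$ is projective, so assume that it is not. The space $\Hom(M(p,q),Y)$ has a basis indexed by the pairs $(c,d)$ with $Y\cong M(c,d)$ and $p\leq c<q\leq d$; the corresponding map has image $M(c,q)$. The group $\Ext^1(M(a,b),Y)$ is the cokernel of the restriction map
\[\Hom(M(f(b),b),Y)\to\Hom(M(f(b),a),Y).\]
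This map sends a basis element to the one with the same index if $c<a$, and to zero otherwise. The basis elements that are missed are those in the statement.
\end{proof}

Put $N=n-1$. For $x\in\mathbb{Z}$ define the \textit{window}
\[W_x=\{Nf(x)-1,\,Nf(x),\,\dots,\,Nx\}.\]
We view it as a convex polygon with $w_{c_x}$ vertices. A \textit{chord} is a pair $[p,q]$ of integers lying in a common window, with $q-p>1$ and $q-p\equiv1\pmod N$. Every chord can be written uniquely as
\[\gamma=\ch{a}{b}{j}:=[Na-j-1,\,Nb-j],\qquad a<b,\quad0\leq j<N,\]
and we call $j$ its \textit{type}. It lies in $W_x$ if and only if
\[b\leq x\quad\text{and}\quad f(x)\leq a,\quad\text{with }f(x)<a\text{ if }j>0.\]
So the indices of the windows containing $\gamma$ form a finite interval with least element $b$. We put $X_\gamma=M(a,b)$. Up to translation, an indecomposable module has one chord of each type, except that a projective module has only a chord of type $0$.

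The chord $\ch{f(x)}{x}{0}$ is a side of $W_x$, which we call its \textit{base}. From now on, a \textit{diagonal of $W_x$} means any other chord in $W_x$. These are the diagonals that cut $W_x$ into two polygons whose numbers of vertices are congruent to $2$ modulo $N$. Hence the $(n+1)$-angulations of $W_x$ are the maximal sets of pairwise noncrossing diagonals. We say that $[p',q']$ \textit{crosses $[p,q]$ from the left} if $p'<p<q'<q$.

For a subcategory $\cC$ containing $\La$, let $\cD(\cC)$ be the set consisting of
\begin{itemize}
\item the chords $\gamma$ of type $0$ with $X_\gamma\in\cC$, and
\item the chords $\gamma$ of type $j>0$ with $X_\gamma\cong\om^jM$ for some $M\in\cC_P$.
\end{itemize}

\begin{lemma}\label{crossing}
Let $\delta$ be a chord of type $0$. Then $X_\delta\notin\Corth$ if and only if $\delta$ crosses some $\gamma\in\cD(\cC)$ from the left in a window containing both.
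\end{lemma}

\begin{proof}
The chord $\ch{c}{d}{0}$ crosses $\ch{a}{b}{j}$ from the left if and only if $c<a\leq d<b$. When this holds, the two chords lie in a common window if and only if $f(b)\leq c$. Now use Lemma \ref{ext}, the isomorphisms $\Ext^{j+1}(M,-)\cong\Ext^1(\om^jM,-)$ for $0\leq j<N$, and the invariance of $\cD(\cC)$ under translation.
\end{proof}

Next we describe the passage from $W_x$ to $W_{x-1}$, which we call \textit{step $x$}. There are two cases.

\textit{Rotation steps: $f(x-1)<f(x)$.} Define $s_x\colon W_x\to W_{x-1}$ by
\[s_x(v)=\begin{cases}v&\text{if }v\leq N(x-1),\\v-w_{c_x}&\text{otherwise.}\end{cases}\]
This map is injective and preserves the cyclic order. Its image is the polygon $\{N(f(x)-1)-1,\dots,N(x-1)\}$. This polygon is separated from the rest of $W_{x-1}$, and the rest is dissected into $(n+1)$-gons, by the diagonals
\[F_x=\{\ch{a}{x-1}{0}\mid f(x-1)<a<f(x)\}.\]
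The elements of $F_x$ have injective modules and do not lie in $W_x$. They neither cross nor equal the image of a diagonal of $W_x$.

A diagonal $\gamma=\ch{a}{b}{j}$ of $W_x$ is fixed by $s_x$ if $b<x$. If $b=x$, it is sent to its \textit{successor}
\begin{equation}\label{successor}
\gamma^+=\begin{cases}\ch{f(b)}{a}{j+1}&\text{if }j<N-1,\\\ch{f(b)-1}{a-1}{0}&\text{if }j=N-1.\end{cases}
\end{equation}
The successor lies in $W_{x-1}$ but not in $W_x$. Its module is $\om X_\gamma$ in the first case and $\tau\om X_\gamma$ in the second.

\textit{Cutting steps: $f(x-1)=f(x)$.} Here $W_{x-1}\subset W_x$, and the base $e_x=\ch{f(x)}{x-1}{0}$ of $W_{x-1}$ is a diagonal of $W_x$. Any other diagonal $\ch{a}{b}{j}$ of $W_x$ is a diagonal of $W_{x-1}$ if $b<x$, and is crossed by $e_x$ from the left if $b=x$.

\begin{definition}
A \textit{track} is a family $(T_x)_{x\in\mathbb{Z}}$, where $T_x$ is a set of diagonals of $W_x$, such that
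\begin{itemize}
\item $T_{x+m}$ is the translate of $T_x$ by $Nm$,
\item $T_{x-1}=s_x(T_x)\cup F_x$ at each rotation step,
\item $e_x\in T_x$ and $T_{x-1}=T_x\setminus\{e_x\}$ at each cutting step.
\end{itemize}
\end{definition}

If we relabel each $W_x$ increasingly by $1,\dots,w_{c_x}$, the last two rules become (R) and (C). So the closed walks of Theorem \ref{nakayama} are the tracks that consist of $(n+1)$-angulations.

\subsection{Proof of Theorem 4}

We prove the two directions separately.

\begin{proposition}\label{tracktoct}
Let $(T_x)$ be a track of $(n+1)$-angulations. Let $\cD$ consist of all bases and all elements of the sets $T_x$, and put $\cC=\add\{X_\gamma\mid\gamma\in\cD\text{ of type }0\}$. Then
\begin{itemize}
\item[(a)] $T_x$ is the set of diagonals of $W_x$ that lie in $\cD$,
\item[(b)] $\cD=\cD(\cC)$,
\item[(c)] $\cC$ is $n$-cluster tilting.
\end{itemize}
\end{proposition}

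\begin{proof}
(a) By the rules for a track, a common diagonal of $W_x$ and $W_{x-1}$ lies in $T_x$ if and only if it lies in $T_{x-1}$. A chord $\gamma=\ch{a}{b}{j}$ is a diagonal of every window containing it, except that it may be the base of $W_b$. If it is the base of $W_b$ and also lies in $W_{b+1}$, then $\gamma=e_{b+1}\in T_{b+1}$. The claim follows, since the windows containing $\gamma$ form an interval.

(b) The two sets have the same chords of type $0$. Let $\gamma=\ch{a}{b}{j}\in\cD$ with $X_\gamma$ nonprojective. Then $\gamma\in T_b$ by (a). Step $b$ is a rotation step, since otherwise $\gamma$ would cross $e_b\in T_b$. So $\gamma^+\in\cD$. By \eqref{successor} and induction on the type, $\cD(\cC)\subseteq\cD$.

Conversely, let $\gamma\in\cD$ have type $j>0$, and let $x-1$ be the largest index of a window containing $\gamma$. Then $\gamma\in T_{x-1}$, step $x$ is a rotation step, and $\gamma\notin F_x$. So $\gamma=\delta^+$ for some $\delta\in T_x$ of type $j-1$. By induction on $j$ we get $\gamma\in\cD(\cC)$.

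(c) By (a), no two chords of $\cD$ cross in a common window. So $\cC\subseteq\Corth$ by (b) and Lemma \ref{crossing}.

Let $M(c,d)\in\Corth$ and $\delta=\ch{c}{d}{0}$. Let $x$ be the largest integer with $f(x)\leq c$. Then $x\geq d$, and $\delta$ lies in $W_x$. The chord $\eta=\ch{c}{x}{0}$ is either the base of $W_x$ or an element of $F_{x+1}\subseteq T_x$. A chord that crosses $\delta$ from the left also crosses $\eta$, so it is not in $T_x$. By Lemma \ref{crossing}, $\delta$ crosses no element of $T_x$ from the left either. As $T_x$ is maximal, $\delta$ is the base of $W_x$ or lies in $T_x$. So $M(c,d)\in\cC$.

Thus $\cC=\Corth$, and Proposition \ref{iyama}(c) applies.
\end{proof}

\begin{proposition}\label{cttotrack}
Let $\cC$ be $n$-cluster tilting, and let $T_x$ be the set of diagonals of $W_x$ that lie in $\cD=\cD(\cC)$. Then $(T_x)$ is a track of $(n+1)$-angulations.
\end{proposition}

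\begin{proof}
Since $\cC=\Corth$, Lemma \ref{crossing} gives the following.
\begin{itemize}
\item[$(*)$] A chord of type $0$ lies in $\cD$ if and only if it crosses no chord of $\cD$ from the left in a common window.
\end{itemize}

\textit{The family is a track.} Invariance under translation is clear. At a cutting step, $e_x$ lies in $T_x$ because its module is projective. By $(*)$, no element of $T_x$ crosses $e_x$. Hence $T_{x-1}=T_x\setminus\{e_x\}$.

This also shows that if $\gamma=\ch{a}{b}{j}\in\cD$ and $X_\gamma$ is not projective, then step $b$ is a rotation step. Moreover $\gamma^+\in\cD$: for $j<N-1$ this holds by the definition of $\cD$, and for $j=N-1$ it holds because $\tn\cC\subseteq\cC$. Conversely, every $\gamma\in\cD$ is the successor of an element of $\cD$, unless $\gamma$ has type $0$ and $X_\gamma$ is injective. For positive type this follows from the definition of $\cD$, and for type $0$ from Proposition \ref{iyama}(b).

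Now let step $x$ be a rotation step. By the above and $D\La\in\cC$, we have $s_x(T_x)\cup F_x\subseteq T_{x-1}$. Let $\gamma=\ch{a}{b}{j}\in T_{x-1}$. If $\gamma$ lies in $W_x$, then $\gamma\in T_x$ and $s_x(\gamma)=\gamma$. Otherwise $x-1$ is the largest index of a window containing $\gamma$, and there are two cases.
\begin{itemize}
\item Suppose $\gamma$ is a successor, say $\gamma=s_y(\delta)$ with $\delta\in T_y$. Then $y-1$ is also the largest such index. So $y=x$ and $\gamma\in s_x(T_x)$.
\item Suppose $j=0$ and $X_\gamma$ is injective. Then $f(x-1)\leq a<f(b+1)$ forces $b=x-1$. Since $\gamma$ is not a base, $\gamma\in F_x$.
\end{itemize}
So $T_{x-1}=s_x(T_x)\cup F_x$.

\textit{Each $T_x$ is an $(n+1)$-angulation.} Otherwise one of the following occurs for some $x$:
\begin{itemize}
\item[(i)] two elements of $T_x$ cross;
\item[(ii)] a diagonal of $W_x$ is not in $T_x$ and crosses no element of $T_x$.
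\end{itemize}
We transport these diagonals to $W_{x-1}$. At a rotation step we apply $s_x$. At a cutting step we leave them unchanged; this is possible because in both (i) and (ii) they differ from $e_x$ and do not cross it. By the rules for a track, (i) or (ii) holds again for $x-1$. So the transport can be continued forever.

A transported diagonal $\ch{a}{b}{j}$ stays fixed until step $b$, where it is replaced by its successor. Hence at some rotation step $y$ one of the transported diagonals passes from type $N-1$ to a successor $\gamma$ of type $0$. By \eqref{successor}, the lower endpoint of $\gamma$ is the least element of $s_y(W_y)$.

In case (i), $\gamma$ therefore crosses the other diagonal from the left in $W_{y-1}$. This contradicts $(*)$.

In case (ii), $y-1$ is the largest index of a window containing $\gamma$, and the transport carries $\gamma$ unchanged through all windows that contain it. So $\gamma$ crosses no chord of $\cD$ in any of them. By $(*)$ we get $\gamma\in T_{y-1}$, which contradicts (ii).
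\end{proof}

\begin{proof}[Proof of Theorem \ref{nakayama}]
Propositions \ref{tracktoct} and \ref{cttotrack} give maps in both directions. They are mutually inverse, by parts (a) and (b) of Proposition \ref{tracktoct} and because $\cC$ is determined by the chords of type $0$ in $\cD(\cC)$. The module with top $S_x$ and length $j<c_x$ has the chord $\ch{x-j}{x}{0}$. After relabelling $W_x$, this is $[w_{c_x}-(n-1)j-1,\,w_{c_x}]$.
\end{proof}

If $\La$ is self-injective, every step is a plain rotation. We then recover the description by rotation-invariant $(n+1)$-angulations that underlies \cite{DI}. As a second illustration, we solve the walk condition for a family of acyclic algebras that contains the homogeneous ones.

\begin{corollary}\label{staircase}
Let $\La$ be an acyclic Nakayama algebra with $c_1\leq\dots\leq c_m=l$. For $2\leq j\leq l$, let $k_j$ be the number of vertices $x$ with $c_x=j$. Then $\La$ admits an $n$-cluster tilting subcategory if and only if there are $\varepsilon_1,\dots,\varepsilon_l\in\{0,1\}$ with $\varepsilon_l=0$ and
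\[(n-1)k_j\equiv n\varepsilon_{j-1}-\varepsilon_j\pmod{w_j}\qquad(2\leq j\leq l).\]
For odd $n$ this says that $w_j$ divides $(n-1)k_j$ for all $j$.
\end{corollary}

\begin{proof}
The \textit{fan} with apex $v$ is the $(n+1)$-angulation formed by all diagonals through $v$. By (R), the arrow $T_1\to T_m$ produces the fan with apex $w_l\equiv0$. From there, for $j=l,\dots,2$, the walk must make $k_j-1$ rotations of the $w_j$-gon, followed by a cut.

Suppose it arrives at the $w_j$-gon as a fan with apex $\varepsilon_j$ modulo $w_j$. The rotations move the apex to $\varepsilon_j+(n-1)(k_j-1)$. The cut is possible if and only if this is an endpoint of $[1,w_{j-1}]$, that is, congruent to $1$ or to $-(n-1)$. The result is then a fan of the $w_{j-1}$-gon with apex $\varepsilon_{j-1}=1$ or $\varepsilon_{j-1}=0$, respectively. These are the stated congruences.

If $n$ is odd, then $n-1$ and $w_j$ are even, so all $\varepsilon_j$ equal $\varepsilon_l=0$.
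\end{proof}

\begin{example}
For homogeneous relations of length $l\geq3$ we have $k_2=\dots=k_{l-1}=1$ and $k_l=m-l+1$. This forces $\varepsilon_1=\dots=\varepsilon_{l-1}=1$, and the remaining condition is $(n-1)(m-l)\equiv1\pmod{w_l}$. It holds exactly when $n$ is even and $m\equiv\frac n2l+1\pmod{w_l}$, in agreement with \cite[Theorem 2]{V}.

Odd $n$ is excluded in the homogeneous case with $l\geq 3$, but Corollary \ref{staircase} gives examples of every Loewy length for odd $n$. For instance, take $n=3$ and $(c_1,\dots,c_8)=(1,2,2,2,3,3,3,3)$. The corollary gives a $3$-cluster tilting subcategory. Theorem \ref{directed} confirms this: $\tau_3$ acts on the two nonprojective injective modules by
\[M(6,8)\mapsto M(2,4),\qquad M(7,8)\mapsto M(3,4)\mapsto M(0,1),\]
and so reaches both noninjective projective modules.
\end{example}

\begin{thebibliography}{HKV}

\bibitem[ASS]{ASS} I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

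\bibitem[BM]{BM} K.~Baur and R.~Marsh, \emph{A geometric description of $m$-cluster categories}, Trans. Amer. Math. Soc. 360 (2008), 5789--5803.

\bibitem[DI]{DI} E.~Darp\"o and O.~Iyama, \emph{$d$-representation-finite self-injective algebras}, Adv. Math. 362 (2020), 106932. arXiv:1702.01866.

\bibitem[HKV]{HKV} M.~Herschend, S.~Kvamme and L.~Vaso, \emph{$n\mathbb{Z}$-cluster tilting subcategories for Nakayama algebras}, arXiv:2208.13257.

\bibitem[I1]{I1} O.~Iyama, \emph{Higher-dimensional Auslander-Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007), 22--50. arXiv:math/0407052.

\bibitem[I2]{I2} O.~Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. 226 (2011), 1--61. arXiv:0809.4897.

\bibitem[IS]{IS} O.~Iyama and \O.~Solberg, \emph{Auslander-Gorenstein algebras and precluster tilting}, Adv. Math. 326 (2018), 200--240. arXiv:1608.04179.

\bibitem[V]{V} L.~Vaso, \emph{$n$-cluster tilting subcategories of representation-directed algebras}, J. Pure Appl. Algebra 223 (2019), 2101--2122. arXiv:1705.01031.

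\end{thebibliography}

\end{document}
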